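# Connected sums of virtual knots: a short proof, with Kuperberg's theorem included

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Kauffman–Manturov genus inequality for connected sums of virtual knots, and of its consequence that a trivial connected sum has trivial summands. The known proof rests on Kuperberg's uniqueness theorem. We prove that theorem as well, by lifting one isotopy to a covering space. The same lifting lemma leads to an algorithm for recognizing virtual links.

## 1. Introduction

The *genus* g(K) of a virtual knot K is the least genus of a closed oriented surface carrying a diagram of K. A *connected sum* of K₁ and K₂ is obtained by cutting a diagram of each at a point and joining the ends, respecting orientations. The result depends on the diagrams and on the points. Our main object is the following theorem.

**Theorem A** (Kauffman–Manturov [KM, Theorems 4 and 5, Lemma 1]). *Let K be any connected sum of virtual knots K₁ and K₂.*

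1. *We have g(K) ≥ g(K₁) + g(K₂) − 1. If g(K₁) = 0 or g(K₂) = 0, then g(K) ≥ g(K₁) + g(K₂).*
2. *If g(K) = 0, then K₁ and K₂ are classical and K is their classical connected sum.*
3. *If K is trivial, then so are K₁ and K₂.*

Sections 2–4 contain the whole proof. Section 5, which is not needed for Theorem A, proves the other principal result of [KM].

**Theorem B** (Manturov [Man1]; [KM, Theorem 6]). *There is an algorithm deciding whether two virtual links are equivalent.*

### Earlier work

The proof of Theorem A in [KM] (see also [Man2]) has two layers.

The first is Kuperberg's theorem [Ku] that a virtual link has a unique representative admitting no destabilization. Kuperberg proves it by cutting and pasting spheres, discs and annuli in a minimal counterexample.

The second follows the connected sum through a sequence of destabilizations. It distinguishes two types of sum and three kinds of transition. To identify the transition, it analyses the sectors in which a destabilizing annulus and a summing annulus cut each other, and reduces their intersection to two arcs.

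Related three-dimensional methods give prime decompositions (Korablev [Ko], Matveev [Mat2]), analogues for long knots (Chrisman [Ch]), and the genus of satellites (Silver–Williams [SW]). I know of no simpler earlier proof of Theorem A.

### What is new

The theorems are known. The contribution is a simpler proof of each layer.

* **Kuperberg's theorem needs no three-dimensional cut-and-paste.** Take a diagram with the fewest crossings on a given surface. A covering argument shows that its Gauss diagram survives *every* destabilization (Lemma 1). Uniqueness follows at once.
* **The sector analysis and the transitions are unnecessary.** Being a connected sum is a property of the Gauss diagram. It therefore suffices to make the annuli simultaneously vertical, however many arcs they share. One parity argument removes all other intersections (Lemma 3). The two types of sum are distinguished only in the final Euler characteristic count, which is that of [KM].

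Deleting crossings by parity, or by lifting to a double cover, is an idea of Manturov [Man3] and Boden–Rushworth [BR]. They combine it with Kuperberg's theorem to study crossing numbers. Here the cover associated with a subsurface is used to prove Kuperberg's theorem itself, which I believe is new. The surgery in Lemma 3 is of the standard kind used in [Ku] and [KM].

### Results quoted for Theorem A

We use the surface description of virtual links recalled in Section 2, the additivity of the classical Seifert genus [Li, Chapter 2], and one standard fact about products. Put I = [0,1]. The *ends* of S × I are S × 0 and S × 1, and a subset is *vertical* if it is a union of fibres {x} × I.

**(W)** [Wa, Lemma 3.4]. *Let S be a compact connected orientable surface other than the sphere. Consider finitely many disjoint properly embedded surfaces in S × I. Suppose each is either a π₁-injective annulus joining the two ends, or a disc meeting ∂S × I in two vertical arcs. Then an isotopy of S × I, fixed on ∂S × I, makes them all vertical.*

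## 2. Conventions

Everything is smooth, with corners rounded as needed. Links are oriented. A closed curve is *essential* if it is not null-homotopic.

A *realization* is a pair X = (Σ, L), where Σ is a closed oriented surface and L is a link in Σ × I meeting every component. It is considered up to isotopy of L and orientation-preserving diffeomorphism of Σ.

A *face* of a diagram on Σ is a component of its complement. A *reducing curve* is a simple closed curve that lies in a face and bounds no disc in that face. To *destabilize* X, choose a diagram of X with a reducing curve, cut Σ along the curve, cap with discs, and discard any empty component. We call X *minimal* if it has no destabilization.

Virtual links are the classes of realizations under the equivalence relation generated by destabilization [KK, CKS].

Destabilization preserves the Gauss diagram of the chosen diagram. It lowers the nonnegative integer g(Σ) + |L| − |Σ|, where g is total genus and |·| counts components. For a knot, this integer is the genus of Σ.

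A diagram has no reducing curve exactly when all its faces are discs. It is then determined, together with its surface, by its Gauss diagram. The corresponding realization is the *Carter realization* of that Gauss diagram. Say that X *descends* to Y if zero or more destabilizations lead from X to Y. Thus:

> (∗) A realization descends to the Carter realization of each of its diagrams.

## 3. Kuperberg's theorem by lifting

**Lemma 1.** *Let D have the fewest crossings among the diagrams of X = (Σ, L) on Σ. Then every destabilization of X can be performed on a diagram having the same Gauss diagram as D.*

*Proof.* Let the destabilization use a diagram E and a reducing curve c. We may assume that Σ is connected. Fix an isotopy of links in Σ × I from E to D.

Suppose first that c is essential. Remove a thin open annulus around c, disjoint from E, and let N be a component of what remains. Then π₁N injects into π₁Σ. The corresponding covering surface Σ_N consists of a copy of N with a half-open annulus attached to each boundary circle. Compressing these annuli gives a diffeomorphism h from Σ_N onto the component of Σ − c containing N, with h equal to the identity on N.

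Take the components of E that lie in N. Lift their isotopy to Σ_N × I, starting in the copy of N, and apply h × id. A lift of an embedding is an embedding, so this is again an isotopy. Doing this for each N gives an isotopy **inside (Σ − c) × I** from E to a diagram D′. Hence D′ is a diagram of X, and destabilizing D′ along c gives the same realization as destabilizing E.

The crossings of D′ are those crossings of D whose two strands lift to the same sheet of the same cover. They keep their signs and their over- and under-strands. So the Gauss diagram of D′ is obtained from that of D by deleting chords. By the choice of D, no chord is deleted.

Now suppose that c bounds a disc. The destabilization splits off the classical link L₀ lying over that disc. Lift the isotopy of L₀ to the thickened universal cover of Σ. This gives a classical diagram of L₀ whose crossings are among those of D. Erase L₀ from D, and draw a small copy of this classical diagram in a face of what is left.

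The result D′ is a diagram of X, because a link in a ball can be shrunk and carried along any isotopy of the other components. Cutting around the small copy gives the required destabilization. Again the Gauss diagram of D′ arises from that of D by deleting chords, and again none is deleted. ∎

**Theorem 2** (Kuperberg). *All realizations of a virtual link descend to one and the same minimal realization.*

*Proof.* We show, by induction on g(Σ) + |L| − |Σ|, that each X descends to exactly one minimal realization r(X). This is the induction of Newman's diamond lemma [Ne].

There is nothing to prove if X is minimal. Otherwise choose D as in Lemma 1, and let Z be its Carter realization. By Lemma 1 and (∗), every destabilization Y of X descends to Z. By induction r(Y) = r(Z), which does not depend on Y.

So r(X) is well defined and is unchanged by destabilization. It therefore depends only on the virtual link. ∎

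## 4. Connected sums

Let k be a knot in M = Σ × I, where Σ is connected and has positive genus. A *free annulus* is a properly embedded annulus in M that misses k, joins the two ends, and has essential core.

**Lemma 3.** *Let F be either d × I, where d is a disjoint union of essential circles in Σ, or a sphere in the interior of M. Suppose that F meets k transversally in two points. If there is a free annulus, then there is one that meets F transversally and only in arcs joining the two ends of M. In particular, it misses F if F is a sphere.*

*Proof.* Choose a free annulus C, transverse to F, for which C ∩ F has the fewest components. Call a component γ *bad* unless it is an arc joining the two ends. Suppose that bad components exist.

A bad γ cuts off a *cap* C_γ from C, namely:

* a half-disc, if γ is an arc;
* a disc, if γ is a circle null-homotopic in M;
* the annulus between γ and Σ × 1, if γ is an essential circle.

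It cuts off a cap F_γ of the same kind from F. If F is a sphere, take either disc for the moment.

The sum C_γ + F_γ is a mod 2 cycle relative to one end of M. The homology of M relative to one end vanishes, so this cycle meets k an even number of times. Therefore

> F_γ contains neither or both of the points of k ∩ F.

If F is a sphere, we now choose F_γ to be the disc containing neither. In all cases, a component of C ∩ F lying inside a cap is bad, and its own cap lies inside that cap. So we can pass to innermost caps.

Suppose that some F_γ misses k. Take an innermost such cap, so that F_γ ∩ C = γ, and set

C′ = (C − C_γ) ∪ F_γ.

Otherwise every F_γ contains both points. Take C_γ innermost, so that C_γ ∩ F = γ. Let F₀ be the annulus of F containing γ, and set

C′ = (F₀ − F_γ) ∪ C_γ.

In both cases C′ is an embedded annulus that joins the ends and misses k. It retains a whole boundary circle of C or of F₀, so its core is essential. Thus C′ is free. Pushing the part of C′ taken from F slightly off F removes γ and creates no new intersection. This contradicts the choice of C. ∎

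Now fix a connected sum K of K₁ and K₂. A *sum diagram* is a diagram of K on a closed surface, divided by two points into arcs a₁ and a₂, such that:

* a₁ and a₂ do not cross each other;
* the Gauss diagram of aᵢ, with its endpoints joined, represents Kᵢ.

Sum diagrams exist by the definition of connected sum. Choose one on a surface Σ of least possible genus. Since destabilization preserves Gauss diagrams,

> (†) no sum diagram on Σ has a reducing curve.

Take a thin regular neighbourhood of a₁, and lengthen a₁ slightly so that its endpoints lie on the boundary. By (†), each boundary circle that misses the diagram bounds a disc in a face. Add these discs to the neighbourhood, and call the result Σ₁. Let Σ₂ be the closure of its complement.

The common boundary d of Σ₁ and Σ₂ consists of one or two circles. Each of them meets the diagram, and there are two intersection points in all. Each Σᵢ is connected and contains aᵢ.

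**Proposition 4.** *The surface Σ has genus g(K).*

*Proof.* Suppose that g(Σ) > g(K), and let k ⊂ M = Σ × I be the knot given by our diagram. By Theorem 2, some diagram of k has a reducing curve. We may take this curve to be essential: if it bounds a disc, then the diagram lies in that disc, and any essential simple closed curve outside the disc will do. Hence k has a free annulus.

*Case 1: every circle of d is essential.* By Lemma 3, some free annulus C meets d × I only in arcs joining the ends. Make these arcs vertical by an isotopy of M preserving Σ₁ × I and Σ₂ × I. Then apply (W) to the pieces of C in each Σᵢ × I. The annulus C becomes c × I for an essential curve c.

Carry k along these isotopies and perturb it to have a generic projection. Its new diagram misses c and still meets d in two points.

The arc over Σᵢ has moved within Σᵢ × I, with its endpoints on d × I. Its diagram has therefore changed only by Reidemeister moves and by passing one endpoint over the other. Once the endpoints are joined, the latter change is a first Reidemeister move. So the new diagram is a sum diagram, contrary to (†).

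*Case 2: some circle of d is inessential.* A circle that meets the diagram once is essential. So d is a single circle and one side, say Σ₂, is a disc. Then k is obtained from a knot k₁ representing K₁ by tying the local knot a₂ in a ball B in the interior of M.

By Lemma 3, some free annulus misses ∂B. It therefore misses B, and hence k₁. By (W), the knot k₁ has a diagram missing an essential simple closed curve. A local knot can be shrunk and carried along any isotopy. Inserting a small copy of a₂ into this diagram thus gives a sum diagram, again contrary to (†). ∎

**Proof of Theorem A.** Suppose that d is one circle. Cap each Σᵢ with a disc and join the endpoints of aᵢ across it. This gives diagrams of K₁ and K₂ on surfaces whose genera add up to g(Σ) = g(K). Hence

g(K) ≥ g(K₁) + g(K₂).

Suppose that d is two circles. Glue the two boundary circles of Σᵢ to each other so as to obtain an oriented surface, matching the endpoints of aᵢ. This gives a diagram of Kᵢ on a surface of some genus hᵢ ≥ 1. Since χ(Σ) = χ(Σ₁) + χ(Σ₂), we get

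g(K) = h₁ + h₂ − 1 ≥ max(1, g(K₁)) + max(1, g(K₂)) − 1.

Part 1 follows in both cases.

If g(K) = 0, then Σ is a sphere and d is one circle. The sum diagram is then a classical connected sum of classical diagrams of K₁ and K₂. This proves part 2.

If K is trivial, this spherical diagram and the round circle both give minimal realizations of K. By Theorem 2, the classical connected sum is the classical unknot. Additivity of the Seifert genus shows that both summands are unknots. This proves part 3. ∎

## 5. Recognition of virtual links

Here Lemma 1 replaces both the citation of Kuperberg's theorem and the algorithm for finding essential annuli used in [KM]. We also keep track of orientations and of homeomorphisms exchanging the two ends, which [KM] does not discuss.

We quote the following results. In (H1) and (H2), manifolds are compact, connected, orientable and triangulated.

* **(H1)** Irreducibility of a 3-manifold is decidable [Mat1, §4.1].
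* **(H2)** Consider pairs (Q, Γ), where Q is an irreducible 3-manifold other than a ball and Γ ⊂ ∂Q is a nonempty graph without isolated points. Suppose that every circle in ∂Q − Γ bounding a proper disc in Q bounds a disc in ∂Q − Γ. Such pairs are Haken manifolds with boundary pattern, and it is decidable whether two of them are homeomorphic [Mat1, §4.1 and Theorem 6.1.6].
* **(W′)** Let Σ be closed, connected, orientable and of positive genus. A homeomorphism of Σ × I preserving each end is isotopic to one of the form f × id. A connected incompressible surface in Σ × I with nonempty boundary contained in Σ × 0 is parallel to a subsurface of Σ × 0 [Wa, Lemma 3.5 and Corollary 3.2].

Regard a link in a thickened sphere as a link in S³. Call a link in S³ or in a connected thickened surface *split* if its exterior is reducible.

**A homeomorphism test.** Suppose we are given two non-split links, with components coloured 1 or 2. We can decide whether some orientation-preserving homeomorphism of the ambient manifolds carries one oriented coloured link to the other.

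To do this, we encode the data in a boundary pattern (compare [FMQS]). On the boundary torus of a component of colour j, draw a meridian. At three points of it, taken in the order of its orientation, attach respectively 1, 2 and 2 + j short whiskers. Put all whiskers on the side towards which the component is oriented.

This pattern records the meridian, its orientation, the direction of the link and the colour. So a homeomorphism of the required kind exists exactly when the patterned exteriors are homeomorphic. The disc condition in (H2) holds because the ends are π₁-injective and no sphere meets the link transversally in exactly one point. Thus (H2) gives the test.

**Proof of Theorem B.** By Theorem 2, it suffices to find minimal realizations and compare them. We do both one surface component at a time.

*Finding a minimal realization.* Let (Σ, L) be given by a diagram with n crossings. We first decide whether it is minimal.

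Use (H1) to decide whether L is split. If it is, a sublink lying in a ball can be shrunk and cut off, so the realization is not minimal. If L is non-split and Σ is a sphere, the realization is minimal.

In the remaining case, Lemma 1 shows that the realization is non-minimal exactly when it has a diagram with a reducing curve and **at most n crossings**. Up to homeomorphism, Σ carries only finitely many such diagrams with |L| components. They can be listed by gluing surfaces to ribbon neighbourhoods of diagrams.

Discard the split ones and compare the rest with L, using the test. By (W′), a homeomorphism detected by the test is isotopic to some f × id, possibly composed with the reflection of I. In either case it gives L a diagram with a reducing curve. So minimality is decidable.

If the realization is not minimal, search through sequences of Reidemeister moves until a reducing curve appears. Destabilize and repeat. This process terminates.

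*Comparing minimal realizations.* For spheres, apply the test in S³.

Now let (Σ, L) and (Σ′, L′) be minimal, connected and of positive genus. Let L* be the reflection of L in Σ × 0. Form the *double* L ∪ L* ⊂ Σ × [−1,1], with L coloured 1 and L* coloured 2. It is non-split, since its exterior is the double of an irreducible manifold along an incompressible surface. Form the double of L′ in the same way, and apply the test to the two doubles.

Equal realizations pass this test. Conversely, let φ be a homeomorphism between the doubles as in the test. If φ preserves the ends, then forgetting the reflected links and applying (W′) shows that the realizations are equal. It remains to show that φ cannot exchange the ends.

Suppose that it does. Then the surface P = φ⁻¹(Σ′ × 0) separates L ∪ (Σ × {−1}) from L* ∪ (Σ × {1}). Both P and Σ × 0 are π₁-injective, and the exterior is irreducible. We may therefore isotope P in the exterior so that it meets Σ × 0 only in essential circles. The two surfaces do meet, because each half of Σ × [−1,1] contains points on both sides of the connected surface P.

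By (W′), each component of P ∩ (Σ × [0,1]) cuts off a product region over a subsurface of Σ × 0 with nonempty essential boundary. These regions are nested or disjoint. The complement of the outermost ones in Σ × [0,1] is connected, misses P and contains Σ × 1. It therefore misses L.

Flattening the outermost regions towards their bases now gives a diagram of L that misses an essential simple closed curve. This contradicts minimality.

This proves the theorem for oriented links. For unoriented links, try all orientations. ∎
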